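\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Aux}{\mathcal{H}}
\newcommand{\MDP}{\mathcal{M}}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\EPAR}{\mathtt{EPAR}}
\newcommand{\mppar}{\MP>0\,\cap\,\EPAR}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\nxt}{\mathsf{nxt}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Mean-Payoff-Parity in Stochastic Games:\\
A Short Proof of the Linear Memory Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the memory that randomized strategies need for the mean-payoff-parity
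objective $\mppar$ in turn-based stochastic games. Dantam and Mayr proved that
one memory mode per even color suffices to win almost surely, and that this
bound is tight. We give a short proof of their theorem from textbook facts. It
uses no induction on colors, no attractors, no determinacy theorem and no
perturbation theory of Markov chains.

The winning strategy remembers the highest even color seen so far and forgets it
with a small probability. We obtain its moves by an edge-splitting argument and
the small probability from one linear program. As a by-product, the bit size of
the strategy is polynomial, whereas the earlier bound had the highest color in
the exponent.
\end{abstract}

\section{Introduction}

\paragraph{Background on strategy complexity.}
In a turn-based stochastic game, two players, Max and Min, move a token through
a finite graph in which some moves are left to chance. The strategy complexity
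of an objective is the amount of memory and randomization needed to play it
optimally. One of these resources can sometimes be traded for the other
\cite{CRR14}.

\paragraph{Strategy complexity of mean-payoff-parity.}
Conjunctions of mean payoff and parity were studied in \cite{CHJ05} for
deterministic games and in \cite{CDGO14} for stochastic games. For the objective
$\mppar$, where the mean payoff must be strictly positive, deterministic
strategies need exponential memory already in Markov decision processes (MDPs)
\cite{GOP11}. Dantam and Mayr \cite[Section~4]{DM26} showed that randomization
brings this down to $k$ memory modes, even in stochastic games, where $k$ is the
number of distinct even colors. Their strategies have bit size
$O(\|\G\|^{d+c})$, where $d$ is the highest color and $c$ is a constant.

Their proof follows the induction on colors of \cite{CDGO14}. An odd color is
removed by an attractor decomposition. An even color adds a memory mode and two
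small probabilities. These are tuned by series expansions for singularly
perturbed Markov chains, hitting-time estimates and the Poisson equation.

\textbf{Contribution 1:} We construct the whole strategy at once. In an
auxiliary game, Min chooses whether to contest the mean payoff or the parity
condition. Her winning plays in that game are closed under interleaving, so Max
needs only one move for each pair of a state and a mode. These moves give a
deterministic strategy that wins $\MP>0$. A perturbation of it by any
$\eps\in(0,1)$ wins $\EPAR$, and a small perturbation still wins $\MP>0$. Since
we perturb only once, the bit size drops to $O(\|\G\|^{c})$.

\paragraph{Lower bounds on memory.}
The matching lower bound in \cite{DM26} is proved by an induction over sets of
memory modes.

\textbf{Contribution 2:} For the same games, we replace this induction by one
application of the pigeonhole principle. A similar step gives the exponential
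lower bound of \cite[Section~3]{DM26} for multi-dimensional mean payoff.

\paragraph{Related techniques.}
Splitting the edges at one vertex and interleaving two strategies of the
opponent is the method behind the positionality theorems of Gimbert and Zielonka
\cite{GZ04}, Kopczy\'nski \cite{Kop06}, and Gimbert and Kelmendi \cite{GK23}. We
need only a qualitative version, which we prove in full. Products of a game with
a register that stores one color occur, e.g., in \cite{CD12,CF13}. Occasional
random deviations from a mean-payoff strategy are used in \cite{CRR14,DM26}, and
randomly timed changes of mode in \cite{DM26}. Our linear program is the
classical one for average-reward MDPs \cite{Man60,Put94}. What we add is the
auxiliary game, which lets these ideas handle all colors simultaneously.

\section{Preliminaries}

\paragraph{Games.}
A game $\G$ is a finite directed graph on a set $S$ of states, each of which has
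a successor and belongs to Max, to Min or to chance. The owner of the current
state picks the next one. Chance does so according to fixed rational
probabilities, and we delete chance edges of probability zero. The game is
\emph{deterministic} if chance owns no state. Edges have integer rewards
$r(s,s')\in[-R,R]$ and states have colors $\Col(s)\in\{0,\dots,d\}$. We write
$\|\G\|$ for the length of the binary encoding of all these data.

\paragraph{Objectives.}
A play with rewards $r_0,r_1,\dots$ satisfies $\MP>0$ if
$\liminf_n\frac1n\sum_{t<n}r_t>0$. It satisfies $\EPAR$ if the highest color
that it sees infinitely often is even. Both objectives are
\emph{shift-invariant}, i.e., unaffected by adding or removing a finite prefix.

\paragraph{Strategies.}
A strategy maps each history ending in a state of its player to a distribution
over successors. Equivalently, by Kuhn's theorem \cite{Aum64}, the player may
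toss private coins and remember the outcomes. A strategy wins \emph{almost
surely} if it achieves its objective with probability $1$ against every strategy
of the opponent.

A finite-memory Max strategy has a finite set $M$ of \emph{modes}, one of them
initial. In mode $m$, it draws the successor of a Max state $s$ from a
distribution $\nxt(m,s)$. After each step $s\to s'$ of the play, it draws the
new mode from a distribution $\upd(m,(s,s'))$. Its \emph{bit size} is the total
length of these probabilities in binary. The modes are \emph{public} if Min
observes them, and \emph{private} otherwise. Fixing a strategy with public modes
leaves an MDP on $S\times M$ controlled by Min. Its actions at $(s,m)$ are the
successors of $s$ if Min owns $s$; otherwise there is a single action.

\paragraph{Standard facts.}
An \emph{end component} of an MDP is a nonempty set $C$ of states, each with a
nonempty set of actions, such that these actions lead only into $C$ and make $C$
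strongly connected. We use the following facts.
\begin{enumerate}
\item[(F1)] In a finite MDP, under any strategy, the states visited infinitely
often almost surely form an end component. Inside an end component, choosing
uniformly among its actions almost surely visits all its states infinitely often
\cite{dA97}.
\item[(F2)] Every stationary distribution of a finite Markov chain is a convex
combination of the stationary distributions of its recurrent classes. Inside a
recurrent class, the average reward converges almost surely to the expected
one-step reward under the stationary distribution of that class \cite{Put94}.
\item[(F3)] A feasible and bounded rational linear program has an optimal
solution of polynomial bit size, and its dual attains the same optimum
\cite{Sch86}.
\item[(F4)] If $Z_0,Z_1,\dots$ are uniformly bounded and each has conditional
expectation at least $\alpha$ given the past, then
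$\liminf_n\frac1n\sum_{t<n}Z_t\ge\alpha$ almost surely. This is the strong law
of large numbers for bounded martingale differences \cite{Wil91}.
\end{enumerate}

\section{Memory and Randomization for $\mppar$}

The following is the theorem of \cite[Section~4]{DM26}, with a stronger bound on
the bit size.

\begin{theorem}\label{thm:main}
Let Max have the objective $\mppar$.
\begin{enumerate}
\item Let $\G$ be a game with $k$ distinct even colors. If Max wins almost
surely from a state, then he does so with a randomized strategy that has at most
$k$ public modes and bit size $O(\|\G\|^c)$, where $c$ is an absolute constant.
In particular, the bit size is $O(\|\G\|^{d+c})$.
\item For every $n\ge2$ there is a deterministic game $\G_n$ with $\Theta(n)$
states and edges and $n$ even colors, in which Max wins almost surely from every
state. Against any Max strategy with fewer than $n$ private modes, Min can make
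the probability of $\mppar$ zero.
\end{enumerate}
\end{theorem}

\subsection*{Upper bound}

We may assume that Max wins almost surely from every state. Indeed, by
shift-invariance, an almost surely winning strategy remains so after every
history that has positive probability against some Min strategy. Hence neither
Min, nor chance, nor such a strategy can leave the set of almost surely winning
states, and we can restrict $\G$ to that set.

Let $M$ be the set of even colors. It is nonempty because Max wins. Put
$m_0=\min M$. For a number $m$ and a state $s$, define
\[
m\oplus s=
\begin{cases}
\max(m,\Col(s)) & \text{if $\Col(s)$ is even,}\\
m & \text{otherwise.}
\end{cases}
\]

\paragraph{Outline of the proof.}
Lemmas~\ref{lem:mix} and~\ref{lem:menu} give Max a fixed table of moves against
which Min cannot win an auxiliary game almost surely. The table defines
strategies $\sigma_\eps$ in $\G$. Lemmas~\ref{lem:parity} and~\ref{lem:mp} show
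that $\sigma_\eps$ wins $\EPAR$ and, for a suitable $\eps$, also $\MP>0$. In
both cases, a failure would hand Min an almost sure win in the auxiliary game.

\paragraph{The auxiliary game.}
A \emph{position} of the game $\Aux$ is a pair $(s,m)$ of a state $s$ and a
\emph{register} value $m\in M\cup\{-1\}$. Its color is $\max(\Col(s),m)$. A
round from $(s,m)$ has two parts.
\begin{enumerate}
\item The owner of $s$ picks a successor $s'$ as in $\G$, with reward $r(s,s')$.
\item Min either \emph{passes}, and the next position is $(s',m\oplus s')$, or
she \emph{intervenes}, and the next position is $(s',m')$ for any
$m'\in M\cup\{-1\}$ of her choice.
\end{enumerate}
Plays record the interventions. Let $\Top(\rho)$ be the highest color of a
position that occurs infinitely often in the play $\rho$. Min wins $\rho$ if
\begin{enumerate}
\item[(A)] she intervenes finitely often and
$\limsup_n\frac1n\sum_{t<n}r_t\le0$, or
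\item[(B)] she intervenes infinitely often and $\Top(\rho)$ is odd.
\end{enumerate}
This condition is shift-invariant. The register is there to make the next lemma
true.

\begin{lemma}\label{lem:mix}
Let $\rho_1,\rho_2$ be plays won by Min that start in the same position
$v=(s,m)$ and return to it infinitely often. Cut both into loops at $v$. Then
Min wins every play $\rho$ obtained by interleaving these two sequences of
loops.
\end{lemma}

\begin{proof}
Suppose that both plays satisfy (A). For each $\delta>0$ there is a $K$ such
that, for all $n$, the first $n$ rewards of either play sum to at most
$\delta n+K$. The first $n$ rewards of $\rho$ then sum to at most $\delta n+2K$.
So $\rho$ satisfies (A).

Otherwise one of the plays, say $\rho_1$, satisfies (B). Then $\rho$ has
infinitely many interventions, and
$\Top(\rho)=\max(\Top(\rho_1),\Top(\rho_2))$. Here $\Top(\rho_1)$ is odd, and it
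is at least $m$ because $\rho_1$ visits $v$ infinitely often. It therefore
suffices to show that $\Top(\rho_2)$ is odd or equal to $m$.

This is clear if $\rho_2$ satisfies (B). If it satisfies (A), its register is
eventually nondecreasing and returns to $m$ infinitely often, so it is
eventually always $m$. From then on, every state of even color that $\rho_2$
enters has color at most $m$. Thus the color of every later position is odd or
equal to $m$.
\end{proof}

A \emph{menu} $F$ assigns a nonempty set $F(s,m)$ of successors of $s$ to each
position $(s,m)$ where Max owns $s$. Let $\Aux_F$ be the game $\Aux$ with Max
confined to these sets. Call $F$ \emph{viable} if there is no position from
which Min wins $\Aux_F$ almost surely.

\begin{lemma}\label{lem:menu}
There is a viable menu all of whose sets are singletons.
\end{lemma}

\begin{proof}
The menu that allows all moves is viable. To see this, let Max ignore the
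register and follow an almost surely winning strategy of $\G$. Almost surely the
mean payoff is positive, which excludes (A). Almost surely the highest state
color seen infinitely often is even, which excludes (B), because register values
are even or $-1$.

Now let $F$ be a viable menu that is minimal under inclusion. Suppose that
$|F(v)|\ge2$ for some position $v$. Partition $F(v)$ into nonempty sets
$A_1,A_2$, and let $F_i$ be $F$ with $F(v)$ replaced by $A_i$. By minimality,
Min has a strategy $\pi_i$ that wins $\Aux_{F_i}$ almost surely from some
position. Max can reach $v$ with positive probability against $\pi_i$, since
otherwise $\pi_i$ would also win $\Aux_F$ almost surely. By shift-invariance,
the continuation of $\pi_i$ after such a history still wins almost surely. So we
may assume that both $\pi_1$ and $\pi_2$ start at $v$.

We combine them into a strategy for $\Aux_F$ from $v$. Each visit to $v$ opens a
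\emph{segment}, which lasts until the next visit, or forever if there is none.
The segment has \emph{type} $i$ if Max's move at $v$ lies in $A_i$. The segments
of type $i$ concatenate to a finite or infinite play $\rho_i$ of $\Aux_{F_i}$.
During a segment of type $i$, Min applies $\pi_i$ to the part of $\rho_i$ built
so far.

Against any Max strategy, almost surely each $\rho_i$ is finite or won by Min.
To check this, draw the random choices from three independent sequences of
random numbers: $\omega_0$ for Max, and $\omega_i$ for chance and $\pi_i$ along
$\rho_i$. Fix $\omega_0$ and $\omega_2$. Then Max's next move in $\rho_1$, if he
makes one, is a function of the current prefix of $\rho_1$. Extend this function
arbitrarily to a deterministic strategy in $\Aux_{F_1}$. If $\rho_1$ is
infinite, it is the outcome of that strategy against $\pi_1$ under $\omega_1$,
and Min wins this outcome for almost every $\omega_1$. Fubini's theorem gives
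the assertion for $\rho_1$, and $\rho_2$ is symmetric.

If only one $\rho_i$ is infinite, the whole play shares a suffix with it. If
both are infinite, Lemma~\ref{lem:mix} applies. Thus Min wins $\Aux_F$ almost
surely from $v$, a contradiction.
\end{proof}

\paragraph{Max's strategy.}
Fix a menu as in Lemma~\ref{lem:menu}. Write $f(s,m)$ for its only move at
$(s,m)$, and $\Aux_f$ for the resulting game, in which Max has no choices left.
For $\eps\in[0,1)$, the strategy $\sigma_\eps$ in $\G$ has the set of modes $M$
and starts in $m_0$. In mode $m$ it acts as follows, using independent coins.
\begin{description}
\item[Move.] At a Max state $s$, go to $f(s,-1)$ with probability $\eps$, and to
$f(s,m)$ otherwise.
\item[Update.] After a step to $s'$, \emph{reset} the mode to $m_0$ with
probability $\eps$, and set it to $m\oplus s'$ otherwise.
\end{description}
Note that $-1$ is not a mode. Let $\MDP_\eps$ be the MDP on $S\times M$ obtained
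by fixing $\sigma_\eps$, with the colors and rewards of $\G$. Then $\MDP_0$
evolves exactly as $\Aux_f$ does when Min always passes.

\begin{lemma}\label{lem:parity}
For every $\eps\in(0,1)$, $\EPAR$ holds almost surely in $\MDP_\eps$, from every
state and under every Min strategy.
\end{lemma}

\begin{proof}
Otherwise, by (F1), $\MDP_\eps$ has an end component $C$ whose highest color $b$
is odd. We show that Min wins $\Aux_f$ almost surely by (B), contradicting
viability. She will intervene in every round.

\emph{Case $b<m_0$.} The projection $C'$ of $C$ to $S$ contains only odd colors.
Chance cannot leave $C'$, and Min can stay in it. The moves $f(s,-1)$ also stay
in $C'$, since $\sigma_\eps$ plays them with positive probability in every mode.
So Min starts in $C'\times\{-1\}$, stays in $C'$ and keeps the register at $-1$.
All positions then have odd colors.

\emph{Case $b>m_0$.} Min starts from a pair in $C$ and simulates $\MDP_\eps$,
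choosing uniformly among the actions of $C$. She tosses the coins of
$\sigma_\eps$ herself and keeps track of its mode $m$. At the end of each round,
she sets the register to $-1$ if the coin for the next move calls for $f(s,-1)$,
and to $m$ otherwise. (In the first round, that coin is taken to call for
$f(s,m)$, an outcome of positive probability.) By (F1), the simulated play stays
in $C$ and almost surely sees color $b$ infinitely often. Almost surely a reset
occurs. Afterwards the register never exceeds $b$, since $m_0<b$ and all colors
in $C$ are at most $b$. Hence the play $\rho$ of $\Aux_f$ has $\Top(\rho)=b$.
\end{proof}

\begin{lemma}\label{lem:mp}
There is a rational $\eps\in(0,1)$, of bit size polynomial in $\|\G\|$, such
that $\MP>0$ holds almost surely in $\MDP_\eps$, from every state and under
every Min strategy.
\end{lemma}

\begin{proof}
For $x\in S\times M$ and an action $a$ at $x$, let $P^\eps(y\mid x,a)$ be the
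distribution of the next state $y$ in $\MDP_\eps$, and let $\E^\eps_{x,a}$ be
its expectation. Write $r(x,y)$ for the reward of the underlying edge. Consider
the following linear program in the variables $\gamma$ and $h(x)$:
\begin{equation}\label{eq:lp}
\text{maximize }\gamma\quad\text{subject to}\quad
\E^0_{x,a}\bigl[r(x,y)+h(y)\bigr]\ \ge\ h(x)+\gamma\quad\text{for all }x,a.
\end{equation}
It is feasible, with $h=0$ and $\gamma=-R$. It is bounded, since a constraint at
a state maximizing $h$ gives $\gamma\le R$. Its size is polynomial in $\|\G\|$,
since $|M|\le|S|$ and $\sigma_0$ is deterministic. By (F3), fix an optimal
solution $(\gamma,h)$ of polynomial bit size.

We first show that $\gamma>0$. An optimal dual solution is a probability
distribution $q$ on the pairs $(x,a)$ with
\[
\sum_a q(y,a)=\sum_{x,a}q(x,a)\,P^0(y\mid x,a)\quad\text{for all }y,
\qquad
\sum_{x,a}q(x,a)\,\E^0_{x,a}[r(x,y)]=\gamma .
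\]
Let Min play $a$ at $x$ with probability proportional to $q(x,a)$, and in any
fixed way where these weights all vanish. This turns $\MDP_0$ into a Markov
chain for which the marginal of $q$ is stationary, with expected one-step reward
$\gamma$. By (F2), from some state the average reward converges almost surely to
a number at most $\gamma$. If $\gamma\le0$, then Min wins $\Aux_f$ almost surely
from there by (A), always passing. Viability therefore gives $\gamma>0$.

Put $B=R+\max_x|h(x)|$ and $\eps=\gamma/(8B)$. Then $0<\eps\le1/8$, and $\eps$
has polynomial bit size. A step of $\MDP_\eps$ can be coupled with the same step
of $\MDP_0$ so that they differ with probability at most $2\eps$. Since
$|r(x,y)+h(y)|\le B$, replacing $\E^0$ by $\E^\eps$ changes the left side of
each constraint in \eqref{eq:lp} by at most $4\eps B=\gamma/2$. Hence, along the
play $x_0x_1\ldots$ of $\MDP_\eps$ under any Min strategy, the bounded variables
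\[
Z_t=r(x_t,x_{t+1})+h(x_{t+1})-h(x_t)
\]
have conditional expectation at least $\gamma/2$ given the past. The $h$-terms
in $\sum_{t<n}Z_t$ telescope, so (F4) shows that the mean payoff is almost
surely at least $\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 1]
Take $\eps$ from Lemma~\ref{lem:mp}. By Lemmas~\ref{lem:parity}
and~\ref{lem:mp}, $\sigma_\eps$ wins $\mppar$ almost surely. It has $|M|\le k$
modes, and they are public because Min sees them in $\MDP_\eps$. It is described
by polynomially many probabilities, each equal to $0$, $1$, $\eps$ or $1-\eps$.
\end{proof}

\subsection*{Lower bound}

We use the games of Dantam and Mayr, in which Max has to echo Min's last choice.

\begin{definition}[\cite{DM26}]
The game $\G_n$ has a Min state $s$ and a Max state $t$, both of color $1$, and
states $1,\dots,2n$, each of which is its own color. For $1\le i,j\le n$, its
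edges and rewards are
\[
s\xrightarrow{\ 1-2j\ }2j\xrightarrow{\ 0\ }t,
\qquad
t\xrightarrow{\ 2i\ }2i-1\xrightarrow{\ 0\ }s .
\]
The states $1,\dots,2n$ have one successor each, so their owner is irrelevant.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2]
The game has $2n+2$ states, $4n$ edges and $n$ even colors. If Max answers each
choice $j$ by $i=j$, then every cycle from $s$ to $s$ has total reward $1$ and
an even highest color. So he wins surely from every state.

Now fix a Max strategy with fewer than $n$ modes. For each mode $m$, let $i(m)$
be the largest $i$ such that $\nxt(m,t)$ gives positive probability to $2i-1$.
By the pigeonhole principle, some $j\in\{1,\dots,n\}$ differs from every $i(m)$.
Let Min always choose this $j$; she need not see the modes to do so.

On plays where some mode with $i(m)>j$ occurs at $t$ infinitely often, almost
surely the odd color $2i(m)-1>2j$ recurs. The only recurring even color is $2j$,
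so $\EPAR$ fails. On all other plays, eventually $i(m)<j$ at every visit to $t$.
Each later cycle has total reward at most $(1-2j)+2(j-1)=-1$, so $\MP>0$ fails.
\end{proof}

\begin{remark}
The lower bound of $2^\ell$ modes for $2\ell$-dimensional mean payoff in
\cite[Section~3]{DM26} follows in the same way. In each cycle of that game, Min
picks $a\in\{\pm1\}^\ell$, and then Max picks $b\in\{\pm1\}^\ell$. Dimensions
$2i-1$ and $2i$ receive $\delta+(a_i-b_i)$ and $\delta-(a_i-b_i)$, where
$\delta=4^{-\ell}$. Max needs a positive mean payoff in all dimensions, and
achieves it by playing $b=a$.

The distribution of $b$ is determined by Max's mode when his turn begins, and it
gives probability above $1/2$ to at most one vector. With fewer than $2^\ell$
modes, some $a$ therefore has probability at most $1/2$ under every mode. Let
Min always play this $a$. For each $i$, select the dimension that receives
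$\delta-a_i(a_i-b_i)$. In one cycle, the selected rewards sum to
$\ell\delta-2\,|\{i: b_i\ne a_i\}|$, whose conditional expectation is at most
$\ell\delta-1<0$. By (F4), applied to the negated sums, Max wins with
probability zero.
\end{remark}

\section{Conclusion and Open Questions}

For $\mppar$, it is enough for Max to remember the highest even color since the
last random reset. The update rule depends only on the colors and on one
probability $\eps$ of polynomial bit size. The strict inequality in the
objective supplies the slack $\gamma>0$ that pays for the perturbation.

Our strategy, like that of \cite{DM26}, updates its memory at random. We leave
open the question raised there of whether a small memory with deterministic
updates suffices when only the moves are randomized.

\end{document}
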